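\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bphi}{\bm{\phi}}
\newcommand{\bpsi}{\bm{\psi}}
\newcommand{\bc}{\bm{c}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\imp}{\mathrm{imp}}
\newcommand{\pdeg}{\mathrm{pdeg}}
\newcommand{\term}[1]{\textbf{\textit{#1}}}

\title{Total positivity of the generic rooted-tree polynomials:\\
       a short proof by cutting edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen and Sokal counted rooted labeled trees by the number of children of the
smallest vertex, giving weight $y$ to an improper edge and weight
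$m!\,\phi_m$ to any other vertex with $m$ proper children. They proved that
Toeplitz-total positivity of $\bphi$ passes to total positivity of the
resulting triangle and to Hankel-total positivity of its row polynomials.
We give a short proof of their theorem, for every order and over every
partially ordered commutative ring. Two edge-cutting bijections show that
each row polynomial comes from the previous one by three elementary
operations. Each operation acts on Taylor coefficients by a totally positive
matrix, and the Cauchy--Binet formula finishes the proof. No exponential
generating functions or Riordan arrays are needed.
\end{abstract}

\noindent
{\bf Mathematics Subject Classification (MSC 2020) codes:}
05A15 (Primary); 05A19, 05C05, 15B05, 15B48 (Secondary).

\section{Introduction and statement of results}

By Cayley's formula, the set $[n+1]=\{1,\ldots,n+1\}$ carries $(n+1)^n$
rooted trees. If we give each tree a factor $x$ for every child of the
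vertex~1, the count becomes $(x+n)^n$ \cite[Theorem~5.3.4]{Stanley}.
Writing $\partial=d/dx$, we see at once that these polynomials $T_n$ satisfy
\begin{equation}\label{eq.classical}
   (1-\partial)\,T_{n+1}(x) \;=\; x\,T_n(x+1)\;.
\end{equation}
The purpose of this note is to show that \eqref{eq.classical} has a weighted
version with a direct combinatorial proof, and that the main theorem of
Chen and Sokal \cite{CS} follows from it in a few lines.

We begin with the weights. Let $\cF$ be a forest of rooted trees whose
vertices are integers. Every vertex counts as its own descendant, and
$\mu(j)$ denotes the smallest descendant of $j$. The edge from a parent $i$
to a child $j$ is \term{improper} \cite{Shor} if $\mu(j)<i$, and
\term{proper} otherwise. Let $\imp(\cF)$ be the number of improper edges,
and let $\pdeg(i)$ be the number of proper edges from $i$ to its children.
Given a sequence $\bphi=(\phi_m)_{m\ge0}$ in a commutative ring $R$ and an
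indeterminate $y$, put
\begin{equation}\label{eq.weight}
   w(\cF) \;=\; y^{\imp(\cF)} \prod_{i} \pdeg(i)!\;\phi_{\pdeg(i)}\;,
\end{equation}
where $i$ runs over all vertices. For a rooted tree $\cT$ on $[n+1]$, let
$w^*(\cT)$ be the same expression without the factor for $i=1$. The
\term{generic rooted-tree polynomial} $t_{n,k}=t_{n,k}(y,\bphi)$ is the sum
of $w^*(\cT)$ over those $\cT$ in which the vertex~1 has $k$ children. The
row-generating polynomials are
\begin{equation}
   T_n \;=\; T_n(x,y,\bphi) \;=\; \sum_{k=0}^n t_{n,k}\,x^k\;.
\end{equation}
With $\phi_0=1$, the first rows are
\begin{center}\small
\begin{tabular}{c|llll}
$n\setminus k$ & 0 & 1 & 2 & 3\\ \hline
0 & $1$ \\
1 & $y$ & $1$ \\
2 & $3y^2+y\phi_1$ & $3y+\phi_1$ & $1$ \\
3 & $15y^3+10y^2\phi_1+y\phi_1^2+2y\phi_2$
  & $15y^2+10y\phi_1+\phi_1^2+2\phi_2$ & $6y+3\phi_1$ & $1$
\end{tabular}
\end{center}

A matrix over a partially ordered commutative ring is \term{totally positive
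of order~$\bm r$} ($\TP_r$) when all its minors of size at most $r$ are
nonnegative. Polynomial rings are always ordered coefficientwise; see
Section~\ref{subsec.tp} for the definitions. The theorem to be proved is
the following.

\begin{theorem}[{Chen and Sokal \cite[Theorem~1.8]{CS}}]\label{thm.main}
Let $1\le r\le\infty$, let $R$ be a partially ordered commutative ring, and
suppose that the Toeplitz matrix $(\phi_{i-j})_{i,j\ge0}$ is $\TP_r$ in $R$,
where $\phi_m=0$ for $m<0$. Then:
\begin{itemize}
\item[(a)] The triangle $\bigl(t_{n,k}(y,\bphi)\bigr)_{n,k\ge0}$ is
   $\TP_r$ in $R[y]$.
\item[(b)] The Hankel matrix $\bigl(T_{n+n'}(x,y,\bphi)\bigr)_{n,n'\ge0}$ is
   $\TP_r$ in $R[x,y]$.
\end{itemize}
\end{theorem}

Theorems~1.1, 1.2 and~1.4 of \cite{CS} are specializations of this one,
with $\phi_m=z^m/m!$.

Our proof passes back and forth between trees and forests. Let $F_n$ be the
sum of $x^{j}\,w(\cF)$ over all forests $\cF$ of rooted trees on $[n]$,
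where $j$ is the number of components of $\cF$. In particular $F_0=T_0=1$.
Introduce the operators
\begin{equation}
   \Phi(\partial)=\sum_{m\ge0}\phi_m\,\partial^m\;,\qquad
   \Psi(\partial)=\sum_{\ell\ge0}y^\ell\,\partial^\ell\;,
\end{equation}
which act on any polynomial through finitely many terms. All the
combinatorics that we need is contained in two identities:

\begin{proposition}\label{prop.cut}
For every $n\ge0$,
\[
   \text{\rm(a)}\quad T_n=\Psi(\partial)\,F_n\;,
   \qquad\qquad
   \text{\rm(b)}\quad F_{n+1}=x\,\Phi(\partial)\,T_n\;.
\]
\end{proposition}

Together they give the recurrence
\begin{equation}\label{eq.rec}
   T_{n+1} \;=\; \Psi(\partial)\;x\;\Phi(\partial)\;T_n\;,
\end{equation}
which is \eqref{eq.classical} when $y=1$ and $\phi_m=1/m!$.

We shall find both matrices of Theorem~\ref{thm.main} inside a single
family. For $f\in R[x,y]$, define the \term{Taylor vector}
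$\tau(f)=(f^{[0]},f^{[1]},\ldots)$, with entries in $R[x,y]$, by
\begin{equation}\label{eq.taylor}
   f(x+u) \;=\; \sum_{k\ge0} f^{[k]}(x)\,u^k\;.
\end{equation}
For $m\ge0$, let $M_m$ be the matrix whose $n$th row ($n\ge0$) is
\begin{equation}\label{eq.Mm}
   \bigl(T_n,\;T_{n+1},\;\ldots,\;T_{n+m-1},\;\tau(T_{n+m})\bigr)\;.
\end{equation}
Thus $M_m$ consists of $m$ Hankel columns followed by columns of Taylor
coefficients.

\begin{theorem}\label{thm.mixed}
Under the hypotheses of Theorem~\ref{thm.main}, every $M_m$ is $\TP_r$ in
$R[x,y]$.
\end{theorem}

Section~\ref{sec.prelim} collects three elementary lemmas on matrices,
Section~\ref{sec.bij} proves Proposition~\ref{prop.cut}, and
Section~\ref{sec.proof} deduces the two theorems. The only result used
without proof is the Cauchy--Binet formula.

Let us compare this with earlier work. The proof in \cite{CS} derives a
differential equation from three identities between exponential generating
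functions, and identifies the triangle as an exponential Riordan array. It
then computes the production matrix from the general theory of such arrays,
factors it by means of a commutator identity, conjugates it by a binomial
matrix, and finally removes the assumption that $R$ contains the rationals.
Proposition~\ref{prop.cut} and the substitution $x\to x+u$ replace all of
these steps. The matrix $P$ at which we arrive in \eqref{eq.P}, together
with its three factors, is the conjugated production matrix of
\cite[Section~5.3]{CS}. What is new is that the factors are read off
directly from the trees.

Several ingredients are borrowed. The bijection for
Proposition~\ref{prop.cut}(a) is due to Zeng \cite[Section~7]{DR}, and was
extended to $k>0$ in \cite[Section~4.2]{CS}. The bijection for part~(b) is
close in spirit to the encodings of increasing trees by differential
operators \cite{BF} and by lattice paths \cite{PS}. In umbral language,
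\eqref{eq.rec} describes the raising operator of a Sheffer sequence
\cite[Section~3.7]{Roman}. The matrix $M_0$ is Sokal's binomial
row-generating matrix \cite{Sokal}, and the idea of treating the factors of
a production matrix one at a time appears in \cite{Zhu22}. The argument of
Section~\ref{sec.proof} is the usual production-matrix induction
\cite{Karlin,Zhu13,PSZ}, \cite[Section~2.3]{CS}, arranged so that the Hankel
matrix occurs as a submatrix and needs no separate factorization.

Other methods include planar networks for related triangles
\cite{Gilmore,CFR} and Zhu's recent probabilistic criterion for Hankel-total
positivity \cite{Zhu26}, whose inputs are real moment sequences. As far as
we know, neither gives Theorem~\ref{thm.main} in its full generality.

\section{Preliminaries}\label{sec.prelim}

\subsection{Total positivity over partially ordered rings}\label{subsec.tp}

A \term{partially ordered commutative ring} is a commutative ring with a
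distinguished set of \term{nonnegative} elements. This set contains $0$
and~$1$, is closed under sums and products, and meets its negative only
in~$0$. A polynomial over such a ring is nonnegative when all its
coefficients are. A sequence $\bc=(c_m)_{m\ge0}$ is
\term{Toeplitz-$\TP_r$} when $(c_{i-j})_{i,j\ge0}$ is $\TP_r$, with $c_m=0$
for $m<0$. We write $\TP$ for $\TP_\infty$.

Rows and columns are numbered from~0. Every matrix that we multiply has
finitely many nonzero entries in each row. The sum in the Cauchy--Binet
formula
\[
   \det (AB)_{IJ}=\sum_K\det A_{IK}\,\det B_{KJ}
\]
is therefore finite, and a product of $\TP_r$ matrices is $\TP_r$.
The next two lemmas are standard, and we include their proofs for
completeness.

\begin{lemma}[Two totally positive matrices]\label{lem.basic}
\leavevmode
\begin{itemize}
\item[(a)] An upper or lower bidiagonal matrix with nonnegative entries is
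   $\TP$.
\item[(b)] The sequence $\bpsi=(y^\ell)_{\ell\ge0}$ is Toeplitz-$\TP$ in
   $R[y]$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Two nonzero entries in different rows and different columns are always
placed so that the lower one is further to the right. Hence only the
identity permutation contributes to a minor.

(b) Let $E_{ij}$ denote the matrix units. Rows and columns $0,\ldots,N$ of
the Toeplitz matrix form the product
$(I+yE_{N,N-1})\cdots(I+yE_{2,1})(I+yE_{1,0})$, whose factors are $\TP$
by~(a).
\end{proof}

\begin{lemma}[Adding rows and columns]\label{lem.border}
A $\TP_r$ matrix $A$ remains $\TP_r$ if we
\begin{itemize}
\item[(a)] place the row $(1,0,0,\ldots)$ on top of it;
\item[(b)] replace one of its columns by two adjacent copies of that column;
   or
\item[(c)] replace it by the block-diagonal matrix $I_m\oplus A$.
\end{itemize}
\end{lemma}

\begin{proof}
In (a), a minor that uses the new row is, by expansion along that row,
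either $0$, $1$ or a smaller minor of $A$. In (b), a minor that uses both
copies is~0, and the other minors are minors of $A$. For (c), add a zero
column on the left and apply (a), and do this $m$ times.
\end{proof}

\subsection{Operators acting on Taylor vectors}

Let $X$ be the bidiagonal matrix with $x$ on the diagonal and $1$ on the
superdiagonal. For a sequence $\bc$ in $R[y]$, let $A_{\bc}$ be the
lower-triangular matrix with entries
\begin{equation}
   (A_{\bc})_{jk} \;=\; \frac{j!}{k!}\;c_{j-k} \qquad (j\ge k)\;.
\end{equation}
Here $j!/k!$ is an integer, so nothing is being divided in $R$. Part~(b) of
the next lemma is a case of \cite[Lemma~3.7]{PS}.

\begin{lemma}[Action on Taylor vectors]\label{lem.taylor}
\leavevmode
\begin{itemize}
\item[(a)] For every $f\in R[x,y]$,
\[
   \tau(xf)=\tau(f)\,X
   \qquad\text{and}\qquad
   \tau\Bigl(\sum_{m\ge0}c_m\,\partial^m f\Bigr)=\tau(f)\,A_{\bc}\;.
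\]
\item[(b)] If $\bc$ is Toeplitz-$\TP_r$, then $A_{\bc}$ is $\TP_r$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The substitution $x\to x+u$ turns multiplication by $x$ into
multiplication by $x+u$, and turns $\partial$ into $d/du$. Now apply these
operators to \eqref{eq.taylor}, using $(x+u)\,u^j=xu^j+u^{j+1}$ and
$(d/du)^{j-k}\,u^j=(j!/k!)\,u^k$.

(b) Take rows $j_1<\cdots<j_s$ and columns $k_1<\cdots<k_s$, and compare the
minor of $A_{\bc}$ with the corresponding minor of $(c_{j-k})$. A permutation
$\sigma$ can contribute to either of them only if $j_a\ge k_{\sigma(a)}$ for
all $a$. Its term in the first minor is then its term in the second,
multiplied by the positive integer $\prod_a j_a!/k_{\sigma(a)}!$. This
integer does not depend on $\sigma$. So the first minor is a positive
integer multiple of the second.
\end{proof}

\section{Bijective proofs}\label{sec.bij}

Since the vertex~1 is the smallest, the edges from 1 to its children are
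proper, and the edges on the path from a root down to 1 are improper. Recall
also that
\begin{equation}\label{eq.fall}
   \partial^m x^j \;=\; m!\binom{j}{m}\,x^{j-m}\;.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop.cut}(a)]
Let $\cT$ be a rooted tree on $[n+1]$ in which 1 has $k$ children, and let
$v_1,\ldots,v_\ell,1$ be the path from the root to 1, where $\ell\ge0$.
Delete the $\ell$ edges of the path, the $k$ edges from 1 to its children,
and the vertex~1. What remains is a forest $\cF$ on $\{2,\ldots,n+1\}$ with
$\ell+k$ components, together with an ordered list $v_1,\ldots,v_\ell$ of
distinct roots. Every forest with such a list arises exactly once: join the
listed roots into a path ending at~1, and make the other roots children
of~1.

The child endpoint of a surviving edge is off the path, so the subtree below
it is untouched. Each surviving edge therefore stays proper or stays
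improper. We deleted exactly $\ell$ improper edges, and the only proper
edges that we deleted had parent~1. Hence $w^*(\cT)=y^\ell\,w(\cF)$.

A forest $\cF$ with $j$ components has $\ell!\binom{j}{\ell}$ lists of
length $\ell$, and for each of them $k=j-\ell$. By \eqref{eq.fall}, the
trees that give rise to $\cF$ contribute
$\sum_\ell y^\ell\,\partial^\ell x^j\;w(\cF)$ to $T_n$. Now sum over $\cF$,
noting that $w$ depends only on the relative order of the labels.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.cut}(b)]
Let $\cT$ be a rooted tree on $[n+1]$ in which 1 has $j$ children. Mark any
$m$ of these children, and cut the edges from 1 to the other $j-m$. The
result is a forest $\cF$ on $[n+1]$ with $j-m+1$ components. Every forest on
$[n+1]$ arises exactly once: mark the children of~1, and then attach to 1,
as unmarked children, the roots of all components not containing~1.

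Only the vertex~1 and its ancestors lose descendants, and they have $\mu=1$
both before and after the cut. So again each surviving edge stays proper or
stays improper. The cut edges were proper and had parent~1, and in $\cF$ the
vertex~1 has $m$ children, all proper. Hence
$w(\cF)=m!\,\phi_m\,w^*(\cT)$.

By \eqref{eq.fall}, the forests that come from $\cT$ contribute
\[
   \sum_{m\ge0}\binom{j}{m}\,m!\,\phi_m\,x^{j-m+1}\,w^*(\cT)
   \;=\; x\,\Phi(\partial)\,x^j\;w^*(\cT)
\]
to $F_{n+1}$. Summing over $\cT$ gives the identity.
\end{proof}

\section{Proof of Theorems~\ref{thm.main} and \ref{thm.mixed}}
\label{sec.proof}

\begin{proof}[Proof of Theorem~\ref{thm.mixed}]
By \eqref{eq.rec} and Lemma~\ref{lem.taylor}(a),
\begin{equation}\label{eq.P}
   \tau(T_{n+1})=\tau(T_n)\,P\;,
   \qquad\text{where}\quad P=A_{\bphi}\,X\,A_{\bpsi}\;.
\end{equation}
All three factors are $\TP_r$ in $R[x,y]$, by the hypothesis on $\bphi$
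and Lemmas~\ref{lem.basic} and~\ref{lem.taylor}(b). Hence $P$ is $\TP_r$.

Let $W_N$ be the matrix with rows $\tau(T_0),\ldots,\tau(T_N)$. Then $W_0$
is the single row $(1,0,0,\ldots)$, and by \eqref{eq.P} we get $W_{N+1}$ by
placing this row on top of $W_NP$. By Lemma~\ref{lem.border}(a) and
induction, every $W_N$ is $\TP_r$. Therefore $M_0$ is $\TP_r$.

Now suppose that $M_m$ is $\TP_r$. Its column $m$ has entries
$T_{n+m}^{[0]}=T_{n+m}$. Doubling this column gives the matrix with rows
\[
   \bigl(T_n,\;\ldots,\;T_{n+m},\;\tau(T_{n+m})\bigr)\;,
\]
and by \eqref{eq.P}, multiplying that matrix on the right by
$I_{m+1}\oplus P$ gives $M_{m+1}$. So $M_{m+1}$ is $\TP_r$ by
Lemma~\ref{lem.border}(b,c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Setting $x=0$ preserves coefficientwise nonnegativity and turns $M_0$ into
$(t_{n,k})_{n,k\ge0}$. This proves (a). Every minor of
$(T_{n+n'})_{n,n'\ge0}$ is a minor of $M_m$ for all large $m$. This
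proves~(b).
\end{proof}

\noindent
{\bf Remarks.}
1. Proposition~\ref{prop.cut} also gives
$F_{n+1}=x\,\Phi(\partial)\Psi(\partial)F_n$. With
$P=A_{\bpsi}A_{\bphi}X$, the proof above yields the analogue of
Theorem~\ref{thm.main} for forests, which is due to Sokal \cite{Sokal}.

2. Proposition~\ref{prop.cut}(a) says that $T_n-y\,\partial T_n=F_n$.
Setting $x=0$ recovers the identity $t_{n,0}=y\,t_{n,1}$ for $n\ge1$
\cite[Proposition~1.6]{CS}.

3. The proof allows the weights to depend on the labels. Give each integer
$i$ its own indeterminate $y_i$ and its own Toeplitz-$\TP_r$ sequence
$\bphi^{(i)}$. Weight the vertex $i$ using $\bphi^{(i)}$, and weight an
improper edge with child $j$ by $y_{\mu(j)}$. For $a\le b$, let $T_{a,b}$ be
the resulting polynomial for trees on $\{a,\ldots,b\}$, with $a$ in the role
of the vertex~1. Both bijections preserve $\mu(j)$ on surviving edges, and
the deleted path edges all have $\mu(j)=a$. So for $a<b$ they give
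\[
   \tau(T_{a,b})=\tau(T_{a+1,b})\,P_a\;,\qquad
   P_a=A_{\bphi^{(a+1)}}\,X\,A_{(y_a^\ell)_{\ell\ge0}}\;.
\]
Since $T_{a,a}=1$, the first induction above, run downward on $a$, shows
that the matrix with rows $\tau(T_{a,a}),\ldots,\tau(T_{a,N})$ is $\TP_r$.
The second induction, started at $a=0$ and using $P_{-1},P_{-2},\ldots$ in
turn, then shows that $(T_{-n',n})_{n,n'\ge0}$ is $\TP_r$. The coefficient
triangle of $(T_{0,n})_{n\ge0}$ is in general not an exponential Riordan
array, because its diagonal entries $\phi_0^{(1)}\cdots\phi_0^{(n)}$ need
not form a geometric progression.

\begin{thebibliography}{99}

\bibitem{BF} P. Blasiak and P. Flajolet,
  Combinatorial models of creation--annihilation,
  S\'em. Lothar. Combin. {\bf 65} (2011); arXiv:1010.0354.

\bibitem{CFR} X. Chen, L. Fu and J. Ruan,
  A unified planar network approach to total positivity of combinatorial
  matrices and real-rootedness of polynomials,
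  preprint (2025), arXiv:2512.08369.

\bibitem{CS} X. Chen and A.D. Sokal,
  Total positivity of some polynomial matrices that enumerate labeled trees
  and forests, II: Rooted labeled trees and partial functional digraphs,
  Adv. Appl. Math. (2024); arXiv:2302.03999.
  Statements and sections are numbered as in the February 2023 version.

\bibitem{DR} D. Dumont and A. Ramamonjisoa,
  Grammaire de Ramanujan et arbres de Cayley,
  Electron. J. Combin. {\bf 3}, no.~2, \#R17 (1996).

\bibitem{Gilmore} T. Gilmore,
  Trees, forests, and total positivity: I.~$q$-trees and $q$-forests
  matrices, Electron. J. Combin. {\bf 28}, no.~3, \#P3.54 (2021).

\bibitem{Karlin} S. Karlin, {\em Total Positivity}
  (Stanford University Press, Stanford CA, 1968).

\bibitem{PS} M. P\'etr\'eolle and A.D. Sokal,
  Lattice paths and branched continued fractions, II: Multivariate Lah
  polynomials and Lah symmetric functions,
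  European J. Combin. {\bf 92}, 103235 (2021).

\bibitem{PSZ} M. P\'etr\'eolle, A.D. Sokal and B.-X. Zhu,
  Lattice paths and branched continued fractions: An infinite sequence of
  generalizations of the Stieltjes--Rogers and Thron--Rogers polynomials,
  with coefficientwise Hankel-total positivity,
  Mem. Amer. Math. Soc. (2023); arXiv:1807.03271.

\bibitem{Roman} S. Roman, {\em The Umbral Calculus}
  (Academic Press, New York, 1984).

\bibitem{Shor} P.W. Shor,
  A new proof of Cayley's formula for counting labeled trees,
  J. Combin. Theory A {\bf 71}, 154--158 (1995).

\bibitem{Sokal} A.D. Sokal,
  Total positivity of some polynomial matrices that enumerate labeled trees
  and forests, I: Forests of rooted labeled trees,
  Monatsh. Math. {\bf 200}, 389--452 (2023).

\bibitem{Stanley} R.P. Stanley, {\em Enumerative Combinatorics}, vol.~2
  (Cambridge University Press, Cambridge, 1999).

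\bibitem{Zhu13} B.-X. Zhu,
  Log-convexity and strong $q$-log-convexity for some triangular arrays,
  Adv. Appl. Math. {\bf 50}, 595--606 (2013).

\bibitem{Zhu22} B.-X. Zhu,
  Coefficientwise Hankel-total positivity of the row-generating polynomials
  for the output matrices of certain production matrices,
  arXiv:2202.03793.

\bibitem{Zhu26} B.-X. Zhu,
  Coefficientwise Hankel-total positivity from a universal cumulant lifting,
  preprint (2026), arXiv:2611.01172.

\end{thebibliography}
\end{document}
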